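\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=purple]{hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathscr{P}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\zero}{\hat{0}}
\newcommand{\one}{\hat{1}}
\newcommand{\pr}{\bar{p}}
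\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\rk}{rk}

\title{A short proof of the fibration theorem for abelian arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bibby and Delucchi proved that an essential abelian arrangement is fiber-type exactly when its poset of layers is supersolvable, and that strict supersolvability makes the resulting bundles pullbacks of Fadell--Neuwirth bundles. We give a short, self-contained proof of both statements. After the base of a projection is multiplied by a suitable integer, the punctures of the fibers become the values of finitely many explicit affine maps. The projection is a fibration exactly when these values stay distinct. In the strict case, the multiplication has degree one.
\end{abstract}

\maketitle

\section{Introduction}

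Forgetting the last point of a configuration on a manifold is a fiber bundle projection, by a theorem of Fadell and Neuwirth \cite{FN}. Falk and Randell \cite{FR} singled out the complex hyperplane arrangements whose complements carry a similar tower of bundles, and called them \emph{fiber-type}. Terao \cite{Terao} identified these with the arrangements whose intersection lattice is supersolvable in the sense of Stanley \cite{St72}.

Bibby and Delucchi \cite{BD} carried this correspondence over to \emph{abelian arrangements} (Definition~\ref{def:arr}), in which $\C$ is replaced by any connected abelian Lie group $\G$. Intersections may now be disconnected, and their components form the \emph{poset of layers}. For this poset there are two notions of supersolvability, an ordinary and a strict one (Definition~\ref{def:ss}). The purpose of this note is to give a simpler proof of their main result, \cite[Theorem A]{BD}.

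\begin{introthm}[Fibration Theorem, Theorem~\ref{thm:ft} and Corollary~\ref{cor:tower}]\label{thm:A}
Let $\A$ be an essential abelian arrangement with poset of layers $\P(\A)$.
\begin{enumerate}
\item $\A$ is fiber-type precisely when $\P(\A)$ is supersolvable.
\item When $\P(\A)$ is strictly supersolvable, every bundle in the corresponding tower is a pullback of a Fadell--Neuwirth bundle $\Conf_{\ell+1}(\G)\to\Conf_\ell(\G)$.
\end{enumerate}
\end{introthm}

The original proof passes through three auxiliary sets, compared in four lemmas and a five-way equivalence \cite[\S3.2]{BD}. It then builds local trivializations of the arrangement complement by hand, and treats part (2) by a separate argument \cite[Theorems 3.3.1 and 5.3.1]{BD}. Bibby, Cohen and Delucchi \cite[Theorem 2.5.1]{BCD} later obtained the bundles as pullbacks from quotients of configuration spaces by permutation groups. This gives a second route to one implication of (1) and to (2), but it still relies on \cite[Lemma 3.2.4, Proposition 3.2.5, Corollary 3.3.2]{BD}.

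We replace these steps by one substitution. A hypersurface that is not a union of fibers of the projection $(u,z)\mapsto u$ has an equation $\lambda(u)+cz=g$ with $c\geq1$. If we put $u=Nw$, where $N$ is a common multiple of all the $c$'s, then every such equation can be solved for $z$, and the solutions are affine functions $f_1(w),\dots,f_\ell(w)$. If their values stay distinct, the projection becomes the pullback of the Fadell--Neuwirth bundle along $(f_1,\dots,f_\ell)$. If they do not, the Euler characteristic of the fiber jumps. Strict supersolvability forces $w\mapsto Nw$ to be invertible, which gives (2).

\medskip

Several ingredients are borrowed. For complex hyperplane arrangements no substitution is needed, and the pullback along the root functions is due to Cohen \cite[Theorem 1.1.5]{Cohen}. Adachi and Hiroe \cite[\S1.1]{AH} combine that pullback with a Betti number count to characterize the fibered projections of affine hyperplane arrangements, much as we do in Theorem~\ref{thm:fib}. The count of punctures in the abelian case appears in \cite[\S3.2]{BD}. Passing to a finite cover of the ambient group is a familiar device for toric arrangements, see \cite{CDDMP,DM}.

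On the combinatorial side, our condition \eqref{star} is the pointwise form of a criterion of Bj\"orner, Edelman and Ziegler \cite[Theorem 4.3]{BEZ}. That criterion was extended to geometric posets in \cite[\S4.1]{BD} and serves as the definition in \cite{BCD}. We obtain it directly from the original definition of an M-ideal, without the theory of geometric posets. Recovering an M-ideal from one maximal element is an idea from the proof of \cite[Theorem 3.4.3]{BD}.

No result of these papers is assumed below. We use only textbook facts about geometric lattices and fibrations. The argument also allows translated hypersurfaces, and does not need the irredundancy hypothesis of \cite{BD}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Supersolvable posets of layers}

This section contains the combinatorial half of the proof. After recalling the definitions, we describe layers by linear algebra (Lemma~\ref{lem:layers}) and determine the M-ideals of corank one (Proposition~\ref{prop:M}).

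\subsection{M-ideals}

An element $y$ of a geometric lattice is \textbf{modular} if no two of its complements are comparable \cite{St71}. Here a complement of $y$ is any $z$ with $y\wedge z=\zero$ and $y\vee z=\one$. Every element of a geometric lattice has a complement. The next fact is well known, cf.\ \cite[\S2.4]{BD}.

\begin{lemma}\label{lem:coatom}
An element $y\neq\one$ of a finite geometric lattice is a modular coatom if and only if $y\wedge z\neq\zero$ for all $z$ of rank at least two.
\end{lemma}
\begin{proof}
If $y$ is a coatom, $y\wedge z=\zero$ and $\rk z\geq2$, then $z$ and any atom below $z$ are comparable complements of $y$. Conversely, under the stated condition all complements of $y$ are atoms. So $y$ is modular, and $\one$, being the join of $y$ with an atom, covers $y$.
\end{proof}

Let $\P$ be a finite poset with minimum $\zero$ in which every $\P_{\leq x}$ is a geometric lattice, whose rank we denote by $\rk x$. For $U\subseteq\P$, write $\bigvee U$ for the \emph{set} of minimal upper bounds of $U$, and put $a\vee y=\bigvee\{a,y\}$. The rank of an order ideal $\Q$ is the largest rank of its elements. It is \emph{pure} if all its maximal elements have that rank, and \emph{join-closed} if $\bigvee U\subseteq\Q$ for all $U\subseteq\Q$.

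\begin{definition}[{\cite[\S\S2.4, 2.5, 5.1]{BD}}]\label{def:ss}
A pure, join-closed order ideal $\Q\subseteq\P$ is an \textbf{M-ideal} if
\begin{itemize}
\item[(M1)] $a\vee y\neq\emptyset$ for all $y\in\Q$ and all atoms $a\notin\Q$, and
\item[(M2)] each maximal $x\in\P$ lies above a maximal element of $\Q$ that is modular in $\P_{\leq x}$.
\end{itemize}
It is a \textbf{TM-ideal} if moreover $|a\vee y|=1$ in (M1). We call $\P$ \textbf{supersolvable} if it has a chain $\{\zero\}=\Q_0\subset\dots\subset\Q_n=\P$ in which each $\Q_i$ has rank $i$ and is an M-ideal of its successor. We call $\P$ \textbf{strictly supersolvable} if TM-ideals can be used throughout.
\end{definition}

\subsection{Arrangements}

Let $\G\cong(S^1)^d\times\R^v$ with $d+v>0$, written additively. Let $\Gamma\cong\Z^n$ and $T=\Hom(\Gamma,\G)\cong\G^n$. We view $\chi\in\Gamma$ as the function $\chi(t):=t(\chi)$ on $T$. Multiplication by an integer $c\geq1$ is a covering $\G\to\G$ of degree $c^d$. In suitable coordinates, a nonzero $\chi$ is such a multiple of one coordinate. Hence
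\begin{equation}\label{eq:char}
\text{a nonzero $\chi\in\Gamma$ takes every value in $\G$, each on a closed nowhere dense subset of $T$.}
\end{equation}

\begin{definition}\label{def:arr}
An \textbf{abelian arrangement} is a finite set $\A$ of \emph{hypersurfaces}
\[H=\{t\in T:\chi_H(t)=g_H\},\qquad \chi_H\in\Gamma\text{ primitive},\quad g_H\in\G.\]
It is \textbf{essential} if the $\chi_H$ span a subgroup of rank $n$. Its \textbf{complement} is $M(\A)=T\setminus\bigcup\A$. A \textbf{layer} is a connected component of $\bigcap S$ for some $S\subseteq\A$, including $T$ for $S=\emptyset$. Ordered by reverse inclusion, the layers form the poset $\P=\P(\A)$.
\end{definition}

\begin{remark}
In \cite{BD} an arrangement consists of kernels of nonzero, possibly imprimitive, elements of $\Gamma$. Replacing each kernel by its connected components gives an arrangement in our sense, with the same complement and the same layers.
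\end{remark}

Hypersurfaces are connected, and two of them with proportional characters are equal or disjoint. For $S\subseteq\A$, let $\spn S$ consist of the elements of $\Gamma$ in the rational span of $\{\chi_H:H\in S\}$. This is a direct summand of $\Gamma$, and we call its rank $\rk S$. The \emph{flats} of $S$ are the sets $\{H\in S:\chi_H\in\spn{S'}\}$ with $S'\subseteq S$. They form a geometric lattice with rank function $\rk$. For a layer $X$, put $\A_X=\{H\in\A:H\supseteq X\}$.

\begin{lemma}\label{lem:layers}
Let $X$ be the component of $\bigcap S$ through a point $t$.
\begin{enumerate}
\item $X=\{s\in T:\gamma(s)=\gamma(t)\text{ for all }\gamma\in\spn S\}$. A member $H\in\A$ with $\chi_H\in\spn S$ contains $X$ or misses it. Any other member meets $X$ in a nonempty, closed, nowhere dense subset of $X$.
\item The map $Z\mapsto\A_Z$ is an isomorphism from $\P_{\leq X}$ to the lattice of flats of $\A_X$. In particular $\rk X=\rk\A_X$.
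\item Some point of $X$ lies on no member outside $\A_X$.
\item If $X$ is maximal in $\P$, then $\rk X=\rk\A$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set described in (1) is a coset of the closed connected group $\Hom(\Gamma/\spn S,\G)$. The $\chi_H$ with $H\in S$ generate a subgroup of finite index in $\spn S$, so $\bigcap S$ is a finite union of such cosets, and these are its components. The rest of (1) is \eqref{eq:char} for $\Gamma/\spn S$.

The layers $Z\leq X$ are the components through $t$ of the sets $\bigcap S'$ with $S'\subseteq\A_X$. By (1), $\A_Z$ is the flat of $\A_X$ spanned by $S'$, and $Z$ is the component of $\bigcap\A_Z$ through $t$. This proves (2). Claim (3) holds because finitely many closed nowhere dense sets cannot cover $X$. Finally, if $\rk\A_X<\rk\A$, then by (1) some $H\notin\A_X$ meets $X$, and $H\cap X$ contains a layer above $X$.
\end{proof}

It follows that the atoms of $\P$ are the members of $\A$. A layer is open and closed in the intersection defining it, so $\bigvee U$ is the set of components of $\bigcap U$ for every $U\subseteq\P$. In particular $X\in\bigvee\A_X$.

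\subsection{M-ideals of corank one}\label{sec:corank}

From now on $\A$ is essential. Choose a decomposition $\Gamma=\Lambda\oplus\Z\beta$. It gives $T=T'\times\G$ with $T'=\Hom(\Lambda,\G)$, and a projection $p:T\to T'$. Call $H\in\A$ \textbf{vertical} if $\chi_H\in\Lambda$, and \textbf{horizontal} otherwise.

A vertical member has the form $H'\times\G$, and these $H'$ form an arrangement $\A'$ in $T'$. After a change of sign if necessary, a horizontal member has the form
\begin{equation}\label{eq:hor}
H=\{(u,z)\in T'\times\G:\lambda_H(u)+c_Hz=g_H\},\qquad\lambda_H\in\Lambda,\quad c_H\geq1,
\end{equation}
so it meets every fiber of $p$ in exactly $c_H^d$ points. The layers contained in no horizontal member therefore form the order ideal
\[\Q_\Lambda=\{X'\times\G:X'\in\P(\A')\}\cong\P(\A').\]
This ideal is join-closed, it is pure of rank $\rk\A'\leq n-1$ by Lemma~\ref{lem:layers}(4), and it satisfies (M1) because horizontal members meet every fiber. Only (M2) and the rank remain to be examined, and they are governed by the following condition on $\Lambda$:
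\begin{equation}\label{star}\tag{$*$}
\text{every point that lies on two members of $\A$ lies on a vertical member.}
\end{equation}

\begin{proposition}\label{prop:M}
Every M-ideal of rank $n-1$ in $\P$ has the form $\Q_\Lambda$. Moreover, $\Q_\Lambda$ is an M-ideal of rank $n-1$ if and only if \eqref{star} holds, and in that case $\A'$ is essential.
\end{proposition}
\begin{proof}
Let $y$ be a maximal element of an M-ideal $\Q$ of rank $n-1$, and put $\Lambda=\spn{\A_y}$. By Lemma~\ref{lem:layers}, $\Lambda$ has rank $n-1$ and $y$ is a fiber of $p$. A vertical $H$ contains $y$ or misses it, so $H\in\Q$, either because $\Q$ is an order ideal or by (M1). For horizontal $H$, the set $H\vee y$ has an element strictly above $y$, so $H\notin\Q$ because $\Q$ is join-closed. Thus $\Q$ and $\Q_\Lambda$ are join-closed order ideals with the same atoms. Since $X\in\bigvee\A_X$ for every layer $X$, they are equal.

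Now let $\Lambda$ be arbitrary. A maximal $x\in\P$ has rank $n$. The vertical members through $x$ form a flat of $\A_x$, which corresponds to the largest element $y_x<x$ of $\Q_\Lambda\cap\P_{\leq x}$. Hence $\Q_\Lambda$ is an M-ideal of rank $n-1$ exactly when each $y_x$ is a modular coatom of $\P_{\leq x}$. By Lemma~\ref{lem:coatom}, this means that every layer of rank at least two is contained in a vertical member. These layers are the ones contained in two members of $\A$, so the condition implies \eqref{star}. For the converse, apply \eqref{star} to the point given by Lemma~\ref{lem:layers}(3). The last claim holds because $\Q_\Lambda$ has rank $\rk\A'$.
\end{proof}

\section{Fibrations of arrangement complements}

We keep the notation of \S\ref{sec:corank}. The projection $p$ restricts to a surjection
\[\pr:M(\A)\to M(\A')\]
whose fibers are copies of $\G$ with finitely many punctures. In this section we write down the punctures, decide when $\pr$ is a fibration (Theorem~\ref{thm:fib}), and deduce part (1) of Theorem~\ref{thm:A}.

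\subsection{Configuration spaces}

Let $\Conf_\ell(\G)\subseteq\G^\ell$ be the space of $\ell$-tuples of distinct points, and let $\pi:\Conf_{\ell+1}(\G)\to\Conf_\ell(\G)$ forget the last one. We include the standard proof of the following fact, which works in every dimension.

\begin{lemma}[Fadell--Neuwirth \cite{FN}]\label{lem:FN}
The map $\pi$ is locally trivial.
\end{lemma}
\begin{proof}
Give $\G$ a flat metric. For $x\in\Conf_\ell(\G)$, choose disjoint closed Euclidean balls $D_i$ centered at the $x_i$, and let $U$ be the product of their interiors. For $x'\in U$, let $h_{x'}:\G\to\G$ be the identity outside the balls, and let it send each segment from $x_i$ to a point of $\partial D_i$ affinely onto the segment from $x'_i$ to that point. Then $(x',z)\mapsto(x',h_{x'}(z))$ is a homeomorphism from $U\times(\G\setminus\{x_1,\dots,x_\ell\})$ onto $\pi^{-1}(U)$.
\end{proof}

\subsection{Fiber bundles}\label{sec:bundles}

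Let $N$ be the least common multiple of the integers $c_H$ in \eqref{eq:hor}. The map
\[\mu:T'\to T',\qquad w\mapsto Nw,\]
is a covering of degree $N^{d(n-1)}$. A point $(Nw,z)$ lies on a horizontal member $H$ if and only if
\[z=h-\tfrac{N}{c_H}\,\lambda_H(w)\quad\text{for one of the $c_H^d$ solutions $h\in\G$ of }c_Hh=g_H.\]
Note that $N/c_H$ is an integer. List the right-hand sides, one for each pair $(H,h)$, as functions $f_1,\dots,f_\ell:T'\to\G$, and put $f=(f_1,\dots,f_\ell)$. On the open set $W=\mu^{-1}(M(\A'))$ we then have
\begin{equation}\label{eq:fiber}
\{(w,z)\in W\times\G:(Nw,z)\in M(\A)\}=\{(w,z)\in W\times\G:z\neq f_1(w),\dots,f_\ell(w)\}.
\end{equation}
The left-hand side is the pullback of $\pr$ along $\mu$. If $f(W)\subseteq\Conf_\ell(\G)$, the right-hand side is the pullback of $\pi$ along $f|_W$.

\begin{lemma}\label{lem:distinct}
The set $f^{-1}(\Conf_\ell(\G))$ is dense in $T'$. It contains $W$ if and only if \eqref{star} holds.
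\end{lemma}
\begin{proof}
Two of the functions that come from the same member differ by a nonzero constant. So $f(w)\notin\Conf_\ell(\G)$ exactly when two distinct horizontal members meet over $Nw$. Condition \eqref{star} says that this never happens for $Nw\in M(\A')$, which proves the second claim.

If $f_i$ and $f_j$ come from distinct members $H$ and $K$, then $f_i-f_j$ is a constant plus the element $\frac N{c_K}\lambda_K-\frac N{c_H}\lambda_H$ of $\Lambda$. When this element is nonzero, the zero set of $f_i-f_j$ is nowhere dense by \eqref{eq:char}. Otherwise $\chi_H$ and $\chi_K$ are proportional, so $H\cap K=\emptyset$ and the zero set is empty.
\end{proof}

\begin{theorem}\label{thm:fib}
For an essential arrangement $\A$, these conditions on $\Lambda$ are equivalent:
\begin{enumerate}
\item $\Q_\Lambda$ is an M-ideal of rank $n-1$ in $\P(\A)$;
\item $f(W)\subseteq\Conf_\ell(\G)$;
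\item $\pr$ is a fiber bundle;
\item $\pr$ is a Serre fibration.
\end{enumerate}
When they hold, every fiber has $\ell$ punctures, and the pullback of $\pr$ along $\mu$ is the pullback of $\pi$ along $f|_W$.
\end{theorem}
\begin{proof}\strut
\begin{description}
\item[(1)$\iff$(2)] Both are equivalent to \eqref{star}, by Proposition~\ref{prop:M} and Lemma~\ref{lem:distinct}.
\item[(2)$\implies$(3)] The last sentence of the theorem follows from \eqref{eq:fiber}. So over any open set on which the covering $\mu$ has a section, $\pr$ is a pullback of $\pi$. Now apply Lemma~\ref{lem:FN}.
\item[(3)$\implies$(4)] This holds for every fiber bundle.
\item[(4)$\implies$(2)] The fibers over a path component of $M(\A')$ are weakly homotopy equivalent, so they have the same Euler characteristic. Each puncture changes the Euler characteristic by $(-1)^{d+v+1}$. Hence the number of distinct points among $f_1(w),\dots,f_\ell(w)$ is locally constant on $W$. It equals $\ell$ on a dense subset by Lemma~\ref{lem:distinct}, and therefore everywhere.\qedhere
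\end{description}
\end{proof}

\begin{example}
Consider the toric arrangement $u=1$, $z=1$, $uz^2=1$ in $(\C^\times)^2$, taken from \cite[\S3.1]{BD} and written multiplicatively. For the projection to $u$ we have $N=2$, and the punctures over $u=w^2$ are $1$, $w^{-1}$ and $-w^{-1}$. They collide only over $u=1$, which has been removed, so we get a bundle. For the projection to $z$ we have $N=1$, and the punctures are $1$ and $z^{-2}$. They collide over the point $z=-1$ of the base, so this projection is not a fibration.
\end{example}

\subsection{Fiber-type arrangements}

\begin{definition}[{\cite[\S3.4]{BD}}]\label{def:ft}
For $n=1$, every arrangement is \textbf{fiber-type}. For $n>1$, an arrangement $\A$ is \textbf{fiber-type} if, for some decomposition $\Gamma=\Lambda\oplus\Z\beta$ and some fiber-type arrangement $\B$ in $T'$, the map $p$ restricts to a fibration $M(\A)\to M(\B)$ whose fibers are finitely punctured copies of $\G$.
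\end{definition}

Such a fibration is onto, so $M(\B)=p(M(\A))=M(\A')$. The definition sees an arrangement only through its complement, so we may always take $\B=\A'$. By Theorem~\ref{thm:fib}, for essential $\A$ it does not matter whether ``fibration'' means fiber bundle or Serre fibration.

\begin{theorem}\label{thm:ft}
For an essential abelian arrangement $\A$, being fiber-type is equivalent to supersolvability of $\P(\A)$.
\end{theorem}
\begin{proof}
Both properties hold when $n=1$, so let $n>1$. By Proposition~\ref{prop:M}, $\P(\A)$ is supersolvable if and only if, for some $\Lambda$, condition \eqref{star} holds and $\Q_\Lambda\cong\P(\A')$ is supersolvable. By Theorem~\ref{thm:fib}, $\A$ is fiber-type if and only if, for some $\Lambda$, condition \eqref{star} holds and $\A'$ is fiber-type. Under \eqref{star} the arrangement $\A'$ is essential, so the two statements are equivalent by induction on $n$.
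\end{proof}

\section{Strict supersolvability}

Part (2) of Theorem~\ref{thm:A} is the case of \S\ref{sec:bundles} in which the covering $\mu$ has degree one.

\subsection{TM-ideals}

\begin{theorem}\label{thm:TM}
If $\Q_\Lambda$ is a TM-ideal of rank $n-1$, then $\mu$ is a homeomorphism, and $\pr$ is the pullback of the Fadell--Neuwirth bundle $\pi$ along $f\circ\mu^{-1}:M(\A')\to\Conf_\ell(\G)$.
\end{theorem}
\begin{proof}
Since $\A'$ is essential, a maximal element $y$ of $\Q_\Lambda$ is a fiber of $p$. For horizontal $H$, the set $H\vee y$ consists of the $c_H^d$ points of $H\cap y$, so $c_H^d=1$. Thus either $d=0$ or $N=1$. In both cases $\mu$ has degree one, and Theorem~\ref{thm:fib} gives the claim.
\end{proof}

\subsection{The tower of bundles}

\begin{corollary}\label{cor:tower}
Let $\A$ be essential, and let $\Q_0\subset\dots\subset\Q_n=\P(\A)$ be a chain of TM-ideals as in Definition~\ref{def:ss}. Then there are essential arrangements $\A_i$ in $\G^i$ with $\P(\A_i)\cong\Q_i$, and a tower of projections
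\[M(\A)=M(\A_n)\to M(\A_{n-1})\to\dots\to M(\A_1)\]
in which every map is a pullback of a Fadell--Neuwirth bundle.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:M}, $\Q_{n-1}=\Q_\Lambda\cong\P(\A')$ for some $\Lambda$, and $\A'$ is essential. Put $\A_{n-1}=\A'$, apply Theorem~\ref{thm:TM}, and continue with the chain $\Q_0\subset\dots\subset\Q_{n-1}$.
\end{proof}

\end{document}
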